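\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\operatorname{E}}

\begin{document}

\title{The price of preventing catastrophic changes in a collective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much intervention is needed to stop a collective from generating
its own crashes. The setting is the Grand Canonical Bar Game with $N$ agents,
memory $m$ and score horizon $T$, for which earlier work gave approximate
crash lengths and numerical evidence for `vaccination'. We determine the
longest crash that a large population can build up, to within a factor of two
for large $T$, and show that it need not be preceded by large nodal weights.
We then prove that $B$ extra agents following one simple rule prevent every
run of more than $m+1$ equal outcomes for $H$ timesteps, except with
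probability at most $He^{-B^2/2N}$. Under explicit conditions on the horizon
and the confidence threshold, both the scale $B\sim\sqrt N$ and the length
$m+1$ are optimal, even for a manager who knows every agent's strategies. A
suitable pre-design reduces the requirement to a single agent.
\end{abstract}

\section{Introduction}

Whoever is responsible for a market, a road network or a population of
software agents commands only a small part of its activity. Such a manager can
live with everyday fluctuations. The real concern is the rare episode in which
the members of the collective push in the same direction for a long time,
without any external cause. Medicine suggests that a small treatment given
early can do what only a drastic one could do later. But a treatment is of
limited use until we know the dose, and what that dose guarantees. How small
can the dose be for a collective?

Lamper, Jefferies, Hart and Johnson~\cite{lamper,anatomy} studied such
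endogenous changes in the Grand Canonical Bar Game (GCBG), a descendant of the
El Farol problem~\cite{arthur} and the Minority Game~\cite{challet}. They
decomposed the strategy scores into \emph{nodal weights}, one for each
history. By averaging over coin tosses, and neglecting the quenched disorder
and the competition among an agent's strategies, they related the length of a
fixed-node crash to one of these weights. They proposed that a manager should
watch the weights and intervene when one becomes large.

Hart, Lamper and Johnson~\cite{avoid} enumerated the paths around one
simulated crash. They introduced the idea of immunizing the system by small
early movements, made at timesteps where the outcome is cheap to change. Smith
and Johnson~\cite{smith} later developed a Markov-chain method for steering
the game through changes in its population, and Johnson and
Tivnan~\cite{dragon} examined the mechanism behind its largest events. Pinning
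control has been applied to herding in networked minority
games~\cite{pinning}. As far as we know, this literature contains neither a
guarantee that a given intervention prevents crashes in the GCBG, nor a lower
bound on the intervention required.

Our analysis also draws on what is known about the game without a confidence
threshold. Its restoring force and Eulerian attractor were identified in
Ref.~\cite{determ} (see also Ref.~\cite{herd}). Acosta et al.~\cite{acosta}
proved strict period-two dynamics for infinite horizon when every pair of
strategies is present. Hart, Jefferies and Johnson~\cite{horizon} found that
the finite-horizon game can lock into a deterministic cycle when $2^{m+1}$
divides $T+1$.

Here we treat the game with its threshold, finite horizon, disorder and coin
tosses all in place, and with any number $q\geq2$ of strategies per agent. Let
$P=2^m$. For a game that starts with no stored imbalance, we prove the
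following.
\begin{itemize}
\item In a large unmanaged population the longest possible fixed-node crash
  lasts between $T/2P$ and $T/P+O(\sqrt T)$ timesteps. The lower bound
  assumes that $2P$ does not divide $T+1$, and is reached while all nodal
  weights stay below $4P$ in magnitude.
\item For every $N$ and all parameters, $\sqrt{2N\ln(H/\delta)}$ extra agents
  suffice to keep all runs of equal outcomes to length at most $m+1$ for $H$
  timesteps, with probability at least $1-\delta$.
\item If $2P$ does not divide $T+1$ and the threshold is low, no manager does
  essentially better. With $B$ agents the least risk of a long crash over a
  fixed, sufficiently long period is $e^{-\Theta(B^2/N)}$ for
  $\sqrt N\ll B\ll N$.
\item For long horizons, lowering the guarantee from $m+1$ to $m$ requires a
  number of agents proportional to $N$.
\end{itemize}

In \S\ref{sec:game} we define the game and establish the restoring force. In
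\S\ref{sec:demo} we construct a long crash and show that the game can produce
it. In \S\ref{sec:study} we bound the build-up and duration of all large
changes, and examine their recurrence. These results are combined in
\S\ref{sec:manage} to find the cost of prevention.

\section{The game and its manager} \label{sec:game}

At each timestep, each of $N$ agents plays $+1$, plays $-1$ or sits out. The
sum of their actions is the demand $D(t)$. A manager may add an integer order
$u(t)$, equivalent to $|u(t)|$ extra agents. We take the resource level to be
half the volume, so that the minority wins:
\[
w(t)=-\sgn[D(t)+u(t)],
\]
with a fair coin deciding if the sum is zero. The history $\mu(t)$ consists of
the previous $m\geq1$ outcomes. A strategy assigns a response $a^\mu=\pm1$ to
each of the $P$ histories. Its score is the number of correct predictions minus
the number of incorrect ones over the previous $T$ timesteps.

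Each agent holds $q\geq2$ strategies, drawn independently and uniformly from
all $Q=2^P$ possibilities. This allocation is the quenched disorder. The agent
plays its best strategy if that strategy scores at least $r$, and otherwise
sits out. Ties are broken uniformly and independently. The manager may know
the disorder, the past and even the current $D(t)$, but not future coin tosses.

\subsection{Notation}

Histories are the nodes of a de Bruijn graph with $W=2P$ edges, one for each
history and outcome. Node $0$ is the history in which every outcome is $-1$.
It carries a loop, as does the opposite node. A \emph{run} is a block of equal
outcomes at times $t\geq0$. A run of length $m+\tau$ ends with $\tau$
successive loops, and is a fixed-node crash (or rally) of length $\tau$. We
write
\begin{equation} \label{eq:params}
T=kW-j\quad(1\leq j\leq W),\qquad d=\min(j,W-j),\qquad
\kappa=\max(1,\lceil r\rceil).
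\end{equation}
Thus $j=1$ exactly when $W$ divides $T+1$.

The \emph{tally} $X_\mu$ accumulates the outcomes seen at node $\mu$, through
$X_\mu(t+1)=X_\mu(t)+w(t)\delta_{\mu,\mu(t)}$. The nodal weights of
Ref.~\cite{lamper} and the score of a strategy are then
\begin{equation} \label{eq:weights}
c_\mu(t)=X_\mu(t)-X_\mu(t-T),\qquad S(t)=\sum_\mu a^\mu c_\mu(t).
\end{equation}
The highest possible score is $\|\mathbf c\|_1=\sum_\mu|c_\mu|$. Let
$X^+_\mu(t)$ and $X^-_\mu(t)$ be the maximum and minimum of the tally over the
times $t-T,\ldots,t$. Their difference $\rho_\mu(t)$ is the \emph{range} of
node $\mu$.

The \emph{state} $\sigma$ is the string of the last $T+m$ outcomes, in which
case we call it \emph{full}. We also allow a \emph{blank} start, with zero
scores and $m$ initial outcomes. The tallies are then constant for $t\leq0$,
and the state is shorter until $t=T$. There are fewer than $\Sigma=2^{T+m+1}$
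states. A state is \emph{calm} if every $\rho_\mu\leq1$, which means that the
scored outcomes alternate at each node. A blank start is calm. The initial
state is chosen independently of the disorder.

Each timestep is of one of three kinds:
\begin{itemize}
\item \emph{silent}, if $\|\mathbf c\|_1<r$, so that no agent plays;
\item \emph{balanced}, if it is not silent and $c_{\mu(t)}=0$;
\item \emph{forced}, if it is not silent and $c_{\mu(t)}\neq0$.
\end{itemize}
An outcome is \emph{restoring} if $w(t)c_{\mu(t)}(t)\leq0$. A path is
restoring if all its outcomes are, and \emph{admissible} if its outcomes at
forced timesteps are.

We judge a manager in two ways. The \emph{risk} $\mathcal R(\ell,B,H)$ is the
least probability of a run longer than $\ell$ in the first $H$ timesteps, over
all managers with $|u(t)|\leq B$. The \emph{cost} $\mathcal C(\ell)$ is the
infimum of $\limsup_{H\to\infty}H^{-1}\sum_{t<H}\E|u(t)|$, over all managers
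who almost surely never allow such a run. Probabilities include the draw of the
disorder. Unspecified constants may depend on $m,q,T,r$, but not on $N$, $B$
or $H$.

\subsection{The strategy space} \label{sec:sspace}

Does the demand really follow the sign of the nodal weight? Let $F(\sigma)$ be
the mean action of one agent in state $\sigma$, averaged over its strategies
and tie-breaks. Let $\mu$ be the current node, and by symmetry take
$c=c_\mu\geq0$. The agent's $i$th strategy has a response $\epsilon_i$ at
$\mu$ and a score $Z_i+\epsilon_ic$. The $\epsilon_i$ are fair signs,
independent of each other and of the $Z$'s.

Fix the $Z$'s and all signs except $\epsilon_i$. The probability that strategy
$i$ is played is a non-decreasing function of its score. It is therefore at
least as large for $\epsilon_i=1$ as for $\epsilon_i=-1$, with equality if
$c=0$. Summing over $i$, the mean action given the $Z$'s is non-negative, and
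vanishes if $c=0$. Hence
\begin{equation} \label{eq:sign}
wF(\sigma)\leq0\qquad\text{for every restoring outcome }w.
\end{equation}

Now suppose that the timestep is forced. Let $A$ be the event that
$z=\max_iZ_i$ is attained at least twice and that $z+c\geq r$. Given $Z$'s in
$A$, some maximizer has $\epsilon_i=1$ with probability at least $3/4$, and the
agent then plays $+1$. The conditional mean action is thus at least $1/2$, and
$F\geq\Pr[A]/2$.

To bound $\Pr[A]$, put $\pi_z=\Pr[\max_iZ_i=z]$. Given that all $Z_i\leq z$,
they equal $z$ independently, with some probability $p$. The function
$h(n)=1-(1-p)^n$ is concave, so $h(n)\geq nh(q)/q$ for $n\leq q$. Splitting
the strategies into two groups, the value $z$ occurs in both with conditional
probability
\[
h(\lfloor q/2\rfloor)\,h(\lceil q/2\rceil)\geq\tfrac29h(q)^2 .
\]
Since $\pi_z=\Pr[\text{all }Z_i\leq z]\,h(q)$, it follows that
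$\Pr[A]\geq\frac29\sum_{z\geq r-c}\pi_z^2$.

Next, at most $\kappa$ nodes are needed to collect a total absolute weight of
at least $r$. A random strategy agrees in sign with those weights with
probability at least $2^{-\kappa}$, and the rest of its score is non-negative
with probability at least $1/2$. So $\sum_{z\geq r-c}\pi_z\geq2^{-\kappa-1}$.
Finally $Z_i$ has fixed parity and $|Z_i|<\|\mathbf c\|_1\leq T$, so it takes
at most $\|\mathbf c\|_1$ values. The Cauchy--Schwarz inequality gives
\begin{equation} \label{eq:gap}
|F(\sigma)|\ \geq\ \frac{1}{9\cdot4^{\kappa+1}\|\mathbf c\|_1}\ \geq\
\gamma:=\frac{1}{9\cdot4^{\kappa+1}T}\qquad\text{in every forced state.}
\end{equation}
The full strategy space is essential for these results.\footnote{In the $m=2$
reduced space of Ref.~\cite{lamper}, take weights $(1,3,3,3)$, $r=0$ and $q=2$.
The strategies responding $+1$ at the first node score $10,-2,-2,-2$, and the
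others score $-10,2,2,2$. The mean action there is $(15-33)/64<0$, although
the weight is positive.}

Let $D_t(\sigma)$ be the demand that the disorder and the tie-breaks of time
$t$ would produce if the state were $\sigma$. For fixed $t$ and $\sigma$ this
is a sum of $N$ independent terms in $[-1,1]$. Hoeffding's
inequality~\cite{hoeffding} gives, for either sign and $y\geq0$,
\begin{equation} \label{eq:hoeff}
\Pr\big[\pm(D_t(\sigma)-NF(\sigma))\geq y\big]\leq e^{-y^2/2N}.
\end{equation}
Take $y=\gamma N/2$ and sum over all forced states and over any $H$ timesteps.
We conclude that \emph{except with probability at most}
\begin{equation} \label{eq:eps}
\varepsilon_H=\Sigma He^{-N\gamma^2/8},
\end{equation}
\emph{every forced timestep among them with $|u(t)|\leq\gamma N/2$ has a
restoring outcome.} In particular, a large unmanaged population follows an
admissible path for a time exponential in $N$.

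\subsection{The history space} \label{sec:hspace}

The tallies control how evenly the edges of the graph are used (compare
Ref.~\cite{memory}). Consider $n$ consecutive timesteps, over which the tallies
change by $\mathbf x$. For a word $\omega$ of length $i\leq m+1$, let
$f(\omega)$ count the timesteps at which an occurrence of $\omega$ is
completed. For $i\leq m$, let $f'(\omega)$ count those at which $\mu(t)$ ends
in $\omega$. The two counts refer to intervals displaced by one timestep. They
agree for the empty word, and otherwise differ by at most $1$ for each word and
at most $2$ in total. Also
\[
f(\omega,\pm1)=\tfrac12\Big[f'(\omega)\pm
\sum_{\mu\text{ ending in }\omega}x_\mu\Big].
\]
Let $\Delta_i$ and $\Delta^{\rm tot}_i$ be the maximum and the sum of
$|f(\omega)-2^{-i}n|$ over words of length $i$. Both vanish for $i=0$, and
\[
\Delta_{i+1}\leq\tfrac12\big(\Delta_i+1+2^{m-i}\|\mathbf x\|_\infty\big),
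\qquad
\Delta^{\rm tot}_{i+1}\leq\Delta^{\rm tot}_i+2(1-\delta_{i,0})+\|\mathbf x\|_1 .
\]
Words of length $m+1$ are edges. Iterating, we find that the edge counts obey
\begin{subequations}
\begin{align}
\max_\omega|f(\omega)-n/W|&\leq1+\tfrac12(m+1)\|\mathbf x\|_\infty,
\label{eq:even}\\
\sum_\omega|f(\omega)-n/W|&\leq2m+(m+1)\|\mathbf x\|_1. \label{eq:eventot}
\end{align}
\end{subequations}

Apply (\ref{eq:eventot}) to the score window, where $n=T$ and
$\mathbf x=\mathbf c$. Each count is an integer, so the left side is at least
$d$. No full state is therefore silent if
\begin{equation} \label{eq:low}
r\leq\max\Big\{0,\ \frac{d-2m}{m+1}\Big\}.
\end{equation}
We say that the game is \emph{never silent} if (\ref{eq:low}) holds and, in the
case $r>0$, the initial state is full.

One path will be particularly useful. The \emph{alternating path} takes, at
each node, the outcome opposite to the one last recorded there, or $+1$ if
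there is none. From a calm start, $c_{\mu(t)}(t)$ is then an alternating sum
which is empty or has latest term $-w(t)$. Hence
\begin{equation} \label{eq:alt}
c_{\mu(t)}(t)\in\{0,-w(t)\},
\end{equation}
and the path is restoring for every $T$. It is the Eulerian (rotor-router)
walk of Priezzhev et al.~\cite{priezzhev}. We shall use the known result that
on a finite, strongly connected directed graph with equal in- and out-degrees,
such a walk eventually repeats a tour which uses each edge exactly
once~\cite{priezzhev,holroyd}. Here the tour has $W$ timesteps.

\section{Demonstration of long crashes} \label{sec:demo}

We now show that a calm game can develop a crash whose length is proportional
to $T$. We first exhibit the path, and then show that the population can follow
it.

\subsection{A hidden build-up} \label{sec:build}

Assume $j\geq2$, so that $k=\lfloor T/W\rfloor+1$. From a calm start, follow
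the alternating path until its tour fills the state. Removing the loop at node
$0$ from the tour leaves a \emph{circuit} of $W-1$ timesteps. It exits node $0$
with outcome $+1$, uses both edges out of every other node, and returns. From
now on we repeat this circuit, and vary only the number $\lambda_n$ of loops
made during the $n$th stay at node $0$. The other nodes continue to alternate,
so their outcomes are restoring whatever we choose.

Let $g_n$ be the value of $X_0$ after these loops, so that
$\lambda_n=g_{n-1}+1-g_n$. Choose $g_n=0$ for $n<0$, which is the undisturbed
tour, and
\begin{equation} \label{eq:ramp}
g_{sk+i}=\min(i,s)\qquad(s\geq0,\ 0\leq i<k).
\end{equation}
Then $\lambda_n\geq0$ and $g_n-g_{n-k}\in\{0,1\}$ for all $n$, while
$\lambda_{sk}=\min(s,k)$ for $s\geq1$. The crash gains one timestep on each
pass through the horizon, until it has length $k$.

We must check the outcomes at node $0$. A loop leaves $t+X_0(t)$ unchanged and
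a circuit increases it by $W$. With a suitable origin of time, therefore,
$t+X_0(t)=nW$ throughout stay $n$. The exit occurs at $\theta_n=nW-g_n$, and
$X_0=g_n+1$ at times $\theta_n+1,\ldots,\theta_n+W-1$. Consider a timestep in
stay $n$ and write $X_0(t)=g_{n-k}+y$. An exit has $y\in\{0,1\}$, a loop has
$y\geq1$, and in both cases $t-T=\theta_{n-k}+j-y$. There are three
possibilities:
\begin{enumerate}
\item $y=0$. This is an exit. Since $2\leq j\leq W$, the delayed tally is
  within $1$ of $g_{n-k}+1$, so $-2\leq c_0\leq0$.
\item $1\leq y<j$. The delayed tally is $g_{n-k}+1$, so $c_0=y-1$. This is zero
  if $y=1$, and otherwise the timestep is a loop.
\item $y\geq j$. This is a loop. Since $X_0(t)\leq g_{n-1}+1\leq g_{n-k-1}+2$,
  the value $X_0(t)-j$ lies between $g_{n-k}$ and $g_{n-k-1}$. The time $t-T$
  therefore belongs to stay $n-k$, and $c_0=j$.
\end{enumerate}
In each case the outcome is restoring. There are finitely many calm states, so
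we have shown the following. \emph{If $j\geq2$, there is a number $H_0(m,T)$
such that every calm state begins a restoring path of $H_0$ timesteps
containing a run of length $m+\lfloor T/2P\rfloor+1$.}

The nodal weights stay bounded on this path, however large $T$ is. We have
$|c_\mu|\leq1$ for $\mu\neq0$, and $|c_0|\leq W$ during the stays. Any other
time precedes the next stay by at most $W-2$ timesteps in which $X_0$ is
constant, so $|c_0|<4P$ always. A manager who follows Ref.~\cite{lamper} and
waits for a weight of magnitude $4P$ or more will never act. Yet the crash is
macroscopic. If the game is never silent, $k-1$ of its loops are forced with
$\|\mathbf c\|_1<5P$. By (\ref{eq:gap}) their mean demands add up to order $NT$
at fixed $m$ and $r$.

\subsection{The role of coin tosses} \label{sec:coins}

Could the disorder, or a weak manager, rule such a path out? Let $M(\sigma)$ be
the mean of $D_t(\sigma)$ given the disorder. Define $K$ by
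$2\Sigma e^{-K^2/2}=1/4$. We call the disorder \emph{typical} if
$|M(\sigma)-NF(\sigma)|\leq K\sqrt N$ for every state, and each ordered pair of
strategies forms the first two strategies of at least $N/2Q^2$ agents. By
Hoeffding's inequality and the law of large numbers, this has probability at
least $1/2$ for large $N$.

Fix a typical disorder, a state that is not silent, and a restoring outcome
$w$. Let $0\leq B\leq bN$ and $N\geq N_0$, where $b\leq\gamma/2$ is small and
$N_0$ is large. If the state is forced, $-wD_t$ has mean at least
$\gamma N-K\sqrt N$ and variance at most $N$. It exceeds $B$ with probability
at least $1/2$.

If the state is balanced, the highest possible score is shared by two
strategies which differ only at the current node. An agent holding both plays
each option with probability at least $1/q$, so its action has variance at
least $2/q$. Divide the population into $n=\lceil1+B^2/N\rceil$ groups, sharing
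out these agents as evenly as possible. By the choice of $b$ and $N_0$ we can
make $N/n$ as large as we wish. Each group's demand then has variance at least
$N/(2nqQ^2)$.

For $-wD_t>B$ it is enough that each group's contribution to $-wD_t$ exceeds
its mean by more than
\[
(B+K\sqrt N)/n\leq(1+K)\sqrt{N/n}.
\]
This is at most $(1+K)Q\sqrt{2q}$ standard deviations. By the Berry--Esseen
theorem, a sum of independent terms in $[-1,1]$ with variance $v$ has a
distribution function within $O(v^{-1/2})$ of the corresponding normal one.
Each group therefore succeeds with probability at least a positive constant,
and the groups are independent. In both the forced and the balanced case there
is thus a constant $C$ such that
\begin{equation} \label{eq:anti}
\Pr\big[-wD_t(\sigma)>B\ \big|\ \text{disorder}\big]\geq e^{-C(1+B^2/N)}.
\end{equation}

In the unmanaged game each outcome of a silent timestep has probability $1/2$.
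Together with (\ref{eq:eps}), and (\ref{eq:anti}) at $B=0$, this shows that
\emph{the admissible finite paths are exactly those whose probability stays
away from zero as $N\to\infty$.}

\section{A study of admissible paths} \label{sec:study}

Having identified the paths that a large population can follow, we can study
its extreme events without further reference to the agents.

\subsection{Growth of the nodal ranges} \label{sec:growth}

By (\ref{eq:weights}), a forced outcome moves the tally towards the value it
had $T$ timesteps earlier. This gives a maximum principle of the kind familiar
from delay equations. On an admissible path, $X_\mu$ can rise at time $s$ only
if $c_\mu(s)\leq0$ or the timestep is silent. In either case
$c_\mu(s)\leq\kappa-1$, so $X_\mu(s+1)\leq X_\mu(s-T)+\kappa$. For
$t\leq s\leq t+T$ the right side is at most $X^+_\mu(t)+\kappa$. The same
argument applies to falls. Iterating,
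\begin{equation} \label{eq:max}
X^-_\mu(t)-n\kappa\leq X_\mu(s)\leq X^+_\mu(t)+n\kappa
\qquad\text{for }t-T\leq s\leq t+n(T+1).
\end{equation}

The ranges therefore give a warning which misses nothing. Within the next
$n(T+1)$ timesteps, a cycle whose outcomes at node $\mu$ sum to $x\neq0$ can be
repeated at most $(\rho_\mu(t)+2n\kappa)/|x|$ times in succession. Every cycle
with a trend has such a node, so this covers cyclic-node as well as fixed-node
crashes. More generally, any interval $I$ within that period satisfies
\begin{equation} \label{eq:trend}
\Big|\sum_{s\in I}w(s)\Big|\leq\sum_\mu\rho_\mu(t)+2n\kappa P .
\end{equation}

The growth can be stopped altogether without opposing a forced outcome. Assign
to each node the band from $X^-_\mu(0)$ to $X^-_\mu(0)+\max(\rho_\mu(0),1)$.
The \emph{confining path} takes $w=-\sgn c_\mu$ whenever $c_\mu\neq0$. When
$c_\mu=0$ it takes $w=-1$, unless the tally is at the bottom of its band, when
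it takes $w=+1$. A step towards an earlier value in the band stays in the band.
By induction, this restoring path keeps every tally in its band for ever. From
a calm start it is the alternating path.

\subsection{Bounding the crash length} \label{sec:length}

Suppose the game enters a cycle of $p$ distinct nodes $\nu_0,\ldots,\nu_{p-1}$
at time $t_0$. How long will it stay there? Let $s_i$ be the outcome which
continues the cycle at $\nu_i$, and suppose that
$y_i=-s_ic_{\nu_i}(t_0)\geq0$. We begin with the case in which, until the cycle
is left, no timestep is silent and no visit to these nodes drops out of the
score window. Node $\nu_i$ is reached at times $t_0+i+pn$. Continuing is forced
for $n<y_i$, optional for $n=y_i$ and inadmissible for $n=y_i+1$. The crash
length $\tau_c$ therefore obeys
\begin{equation} \label{eq:tauc}
\min_i(py_i+i)\leq\tau_c\leq\min_i(py_i+i)+p .
\end{equation}
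For a fixed-node crash this gives $\tau_c=|c_0(t_0)|$ or $|c_0(t_0)|+1$. The
estimate of Refs.~\cite{lamper,anatomy} is thus correct to one timestep, for
every $q$.

We now drop these assumptions and ask how large a range can ever become after a
calm start. The idea is that a large range grows so slowly that it must have
been crossed many times already, whereas (\ref{eq:even}) limits the number of
downward steps available.

Fix an even integer $n>m+1$ and an integer $\rho>1+2n\kappa$. Suppose that $t$
is the first time at which any range reaches $\rho$, and that this happens at
node $\mu$. By (\ref{eq:max}), $t>n(T+1)$. Put $t_i=t-i(T+1)$. Applying
(\ref{eq:max}) from time $t_i$ gives
\[
X^+_\mu(t_i)\geq X^+_\mu(t)-i\kappa,\qquad
X^-_\mu(t_i)\leq X^-_\mu(t)+i\kappa .
\]
Between its maximum in the window ending at $t_{2a+1}$ and its minimum in the
window ending at $t_{2a}$, the tally falls by at least $\rho-(4a+1)\kappa$.
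These intervals are disjoint for $a=0,\ldots,n/2-1$. The edge $(\mu,-1)$ is
therefore used at least $\frac n2(\rho-n\kappa)$ times between $t_n$ and $t$.

All ranges at time $t_n$ are below $\rho$, so (\ref{eq:max}) also gives
$\|\mathbf x\|_\infty\leq\rho-1+n\kappa$ over this period. By (\ref{eq:even}),
\[
\frac n2(\rho-n\kappa)\leq\frac{n(T+1)}{2P}+\frac{m+1}{2}(\rho+n\kappa).
\]
Rearranging and using $m+1<n$, we obtain
\begin{equation} \label{eq:rhostar}
\rho\leq\rho^*:=\frac{n}{n-m-1}\left[\frac{T+1}{P}+2n\kappa\right].
\end{equation}
Since $\rho^*\geq1+2n\kappa$, the smaller values of $\rho$ obey this bound too.
Hence \emph{no range ever exceeds $\rho^*$ on an admissible path from a calm
start.} Choosing $n$ near $\sqrt T$ gives $\rho^*=T/P+O(\sqrt T)$, where the
implied constant depends only on $m$ and $r$.

A crash which laps a simple cycle within one score window can therefore do so
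at most $\rho^*$ times. In particular $\tau$ successive loops create a range of
at least $\min(\tau,T)$, so $\tau\leq\rho^*$ whenever $\rho^*<T$. Combining
this with \S\ref{sec:build}, the longest admissible fixed-node crash after a
calm start satisfies
\begin{equation} \label{eq:longest}
\frac{T}{2P}<\tau_{\max}\leq\frac TP+O(\sqrt T)\qquad(j\geq2).
\end{equation}

\subsection{Recurrence of large changes} \label{sec:recur}

Which runs can come back, whatever state the game has reached? Consider first
those of length $m+1$. Over $n$ timesteps of an admissible path,
(\ref{eq:max}) gives $\|\mathbf x\|_\infty\leq T+\kappa+n\kappa/(T+1)$. If
\begin{equation} \label{eq:longT}
T\geq(m+1)P\kappa,
\end{equation}
then (\ref{eq:even}) shows that the number of loops at node $0$ grows linearly
with $n$. So \emph{under (\ref{eq:longT}) there is a constant $H_1$ such that
every admissible path of $H_1$ timesteps contains a run of length $m+1$.}

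Runs of length $m+2$ can be avoided, but we now show that they always remain
possible if $j\geq2$ and $T\geq2W$. From any full state, follow the confining
path with one modification. If $t\geq1$, $c_\mu(t)=0$ and
$X_\mu(t-T-1)\neq X_\mu(t)$, move the tally towards $X_\mu(t-T-1)$. The tallies
still stay in their bands. Successive values of a tally differ by at most one,
so for $t\geq1$ this path is restoring for both horizons $T$ and $T+1$.

The rule depends on finitely many possible values of the recent outcomes and
tallies, so the path is eventually periodic. By (\ref{eq:even}) each edge then
has frequency $1/W$. If some stay at node $0$ contains two loops, we are done.
Otherwise, since loops and exits are equally frequent, each stay in the
periodic regime contains exactly one. The tally $X_0$ then has a constant value
$h$, except one timestep after each arrival at node $0$, when it is $h-1$.

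Call an arrival at time $t$ \emph{new} if there was no arrival at $t-T-1$. At a
new arrival $c_0(t)=0$. Let $J(s)$ be the number of arrivals at times
$s-T,\ldots,s$. This periodic count can increase only at new arrivals, and its
mean is $(T+1)/W$. The mean is not an integer, so $J$ is not constant and new
arrivals exist. If every new arrival $t$ were followed by $T$ timesteps without
an arrival, we would have $J(t+T)=1$ each time, and hence $J\leq2$ throughout.
This contradicts $T\geq2W$. Some new arrival $t$ therefore has its next arrival
at a time $t'\leq t+T$.

Now omit the loop at time $t$ and exit at once, which is restoring. Take the
remaining steps back to node $0$ one timestep earlier than before. Each sees
the weight that the original path had for horizon $T+1$, so each is restoring.
We arrive at time $t'-1$ with $X_0=h+1$. The delayed tallies at $t'-1-T$ and
$t'-T$ are at most $h$, so two successive loops are restoring. As there are
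finitely many states, we conclude that \emph{for $j\geq2$ and $T\geq2W$ there
is a constant $H_2$ such that every full state begins a restoring path of $H_2$
timesteps containing a run of length $m+2$.}

The case $j=1$ behaves differently, because of the locking found in
Ref.~\cite{horizon}. Consider the path of period $T+1$ made of $k$ circuits and
a single stay of $k$ loops. All tallies return after a period, so the only
non-zero weight at time $t$ is $c_{\mu(t)}=-w(t)$. For $r\leq1$ every timestep
is forced. By (\ref{eq:eps}) a crash of length $\rho_0=k$ then recurs for an
exponentially long time, against any manager with at most $\gamma N/2$ agents.
A small manager who arrives late can thus be unable to reduce the ranges.

\section{The cost of vaccination} \label{sec:manage}

\subsection{A sufficient dose} \label{sec:dose}

The population has no mean tendency to resist a restoring outcome. A manager
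who aims at a restoring path therefore has only fluctuations to overcome. Let
$w^*(t)$ be the alternating path from a calm start, with states $\sigma^*_t$,
and set
\begin{equation} \label{eq:vaccine}
u(t)=-Bw^*(t).
\end{equation}
In words, the $B$ extra agents back the option which won the last time the
present history occurred, so as to make it lose. They need not know $T$, $r$,
$q$, the disorder or the demand.

The game can first leave the intended path at time $t$ only if
$w^*(t)D_t(\sigma^*_t)\geq B$. The intended path does not depend on the
disorder, so (\ref{eq:sign}), (\ref{eq:hoeff}) and (\ref{eq:alt}) bound this
probability by $e^{-B^2/2N}$. The alternating path never takes two successive
loops. Therefore, \emph{for every calm start and all $N,m,q,T,r$,}
\begin{equation} \label{eq:upper}
\mathcal R(m+1,B,H)\leq He^{-B^2/2N}.
\end{equation}
Cyclic-node crashes are excluded at the same time. Each tally takes at most two
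adjacent values, so $|\sum_{t\in I}w(t)|\leq P$ on every interval $I$. For
example, $6500$ agents protect a population of $10^6$ for $10^6$ timesteps with
probability above $0.999$.

A manager who sees the demand can make the protection permanent, by ordering
only what is needed:
\begin{equation} \label{eq:reactive}
u(t)=-w^*(t)\max\{0,\,w^*(t)D(t)+1\}.
\end{equation}
The game now follows the intended path with certainty. By (\ref{eq:sign}),
$\E|u|\leq1+\frac12\E|D-NF|$, and the variance of $D$ is at most $N$. If the
start is not calm, (\ref{eq:alt}) still holds for $t\geq T$. Hence \emph{from
every initial state}
\begin{equation} \label{eq:costupper}
\mathcal C(m+1)\leq1+\tfrac12\sqrt N .
\end{equation}
For the population $N=101$ of Ref.~\cite{lamper}, this is less than $6.1$
agents per timestep on average.

The cumulative demand is also controlled. Once the tour fills the state, the
demands are independent given the disorder, and their distributions have period
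$W$. By Hoeffding's inequality, their sum over $n$ timesteps departs from a
linear trend by more than $WN+y\sqrt{nN}$ with probability at most
$2e^{-y^2/2}$. The trend itself need not vanish.

The bound $He^{-B^2/2N}$ has two further uses. First, from any initial state it
applies to the confining path, so the same dose keeps every range at or below
$\max(\rho_\mu(0),1)$. If that state was produced by the game itself, summing
over states multiplies the bound by $\Sigma$. Second, from a blank start it
holds when the agents have different $q$, $r$ and $T$, or discount the past by
any non-negative weights which do not increase with age. The proof of
(\ref{eq:sign}) allows real nodal weights, and a discounted alternating sum is
zero or has the sign of its latest term.

\subsection{The necessary dose} \label{sec:need}

Could a better-informed manager use fewer agents, perhaps by tolerating longer
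runs? Suppose that the game is never silent, that $j\geq2$ and that the start
is calm. Let $w(t),\sigma_t$ be the path of \S\ref{sec:build}. If
$-w(t)D_t(\sigma_t)>B$ at each of its $H_0$ timesteps, the game follows this
path whatever the manager does. Given the disorder, these events are
independent. Applying (\ref{eq:anti}) and recalling (\ref{eq:upper}), we obtain
our main result. \emph{Under these assumptions, for $N\geq N_0$, $B\leq bN$,
$H\geq H_0$ and $m+1\leq\ell\leq m+\lfloor T/2P\rfloor$,}
\begin{equation} \label{eq:main}
\tfrac12e^{-CH_0(1+B^2/N)}\ \leq\ \mathcal R(\ell,B,H)\ \leq\ He^{-B^2/2N}.
\end{equation}
At fixed $H$, the risk tends to zero as $N\to\infty$ if and only if
$B/\sqrt N\to\infty$. Preventing only the crashes longer than $T/2P$ requires
the same order of intervention as preventing all those longer than one
timestep.

Outside this interval of $\ell$ the answer changes. By \S\ref{sec:length},
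\S\ref{sec:recur} and (\ref{eq:eps}), for any $j$ and $r$,
\begin{subequations}
\begin{align}
\mathcal R(m,B,H)&\geq1-\varepsilon_{H_1}
&&\text{if (\ref{eq:longT}) holds, }B\leq\gamma N/2,\ H\geq H_1,\\
\mathcal R(m+\rho^*,0,H)&\leq\varepsilon_H
&&\text{if the start is calm and }\rho^*<T.
\end{align}
\end{subequations}
A limit of $m$ needs a finite fraction of the population, whereas a limit of
$m+T/P+O(\sqrt T)$ needs no manager at all.

One might still hope that a single large treatment could give permanent
protection. Suppose that the game is never silent, $j\geq2$ and $T\geq2W$. Fix
a typical disorder, and divide the time after $T$ into blocks of length $H_2$.
At the start of each block, \S\ref{sec:recur} supplies a restoring path to a
run of length $m+2$. By (\ref{eq:anti}) with $B=\sqrt N$, the demand favours
every step of this path by more than $\sqrt N$ with conditional probability at
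least $e^{-2CH_2}$. The manager must then spend more than $\sqrt N$ to leave
it. So \emph{under these assumptions, for large $N$,}
\begin{equation} \label{eq:cost}
\frac{e^{-2CH_2}}{2H_2}\sqrt N\ \leq\ \mathcal C(m+1)\ \leq\
1+\tfrac12\sqrt N .
\end{equation}
Similarly, under (\ref{eq:longT}) a manager who forbids runs of length $m+1$
must overturn a forced outcome in every block of $H_1$ timesteps. This gives
$\mathcal C(m)\geq(1-\varepsilon_{H_1})\gamma N/2H_1$.

\subsection{Immunity by design} \label{sec:design}

The conditions on $j$ and $r$ in (\ref{eq:main}) and (\ref{eq:cost}) cannot
simply be dropped, and a designer can exploit this. Initialize the state with a
stretch of the repeated tour, and use (\ref{eq:vaccine}) with $B=1$.

Any $kW$ timesteps of the tour leave the tallies unchanged. Hence
$\mathbf c(t)$ is minus the change in the tallies over the next $j$ timesteps,
including the present one. It is also their change over the last $W-j$
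timesteps, so $\|\mathbf c\|_1\leq W-j$. If $c_{\mu(t)}=0$, the present step
must cancel against another of those $j$ steps. This requires $j\geq2$ and
gives $\|\mathbf c\|_1\leq j-2$. The tour therefore has no balanced timestep if
\begin{equation} \label{eq:design}
j=1\qquad\text{or}\qquad r>\min(j-2,\,W-j).
\end{equation}
One agent decides every silent timestep. By (\ref{eq:gap}) and
(\ref{eq:hoeff}), a forced timestep fails with probability at most
$e^{-N\gamma^2/2}$. \emph{With this initialization and (\ref{eq:design}),}
\begin{equation}
\mathcal R(m+1,1,H)\leq He^{-N\gamma^2/2}.
\end{equation}
The rule (\ref{eq:reactive}) reaches a tour from any state, so
(\ref{eq:design}) also gives $\mathcal C(m+1)\leq1+Ne^{-N\gamma^2/2}$.

When $r\leq0$ and $T\geq2W$ this completes the classification. The cost
$\mathcal C(m+1)$ stays bounded as $N\to\infty$ if $2P$ divides $T+1$, and is of
order $\sqrt N$ otherwise. The values $m=3$, $T=60$, $r=3.6$ used in
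Ref.~\cite{lamper} have $j=4$ and satisfy (\ref{eq:design}). A sufficiently
large population with those parameters can be protected by one agent.

\section{Concluding remarks}

We have bounded the longest crash that the GCBG can build up, and determined
the order of the intervention needed to prevent it. The danger is stored in the
range of each tally across the score window. The nodal weight compares only the
two ends of that window, and can stay small while a long crash develops.

For a manager, the results amount to three steps. (1) Record the outcome which
last followed each history. (2) When that history returns, place at least
$\sqrt{2N\ln(H/\delta)}$ agents on the option which won then. (3) If the game
is not calm when management begins, follow the confining path to stop the
ranges growing, or pay to impose alternation for one horizon.

The guarantees (\ref{eq:upper}) and (\ref{eq:costupper}) hold for every $N$.
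The lower bounds, the one-agent design and the description by admissible paths
concern large populations. Our constants there are far too weak to apply at
$N=101$, and they give no useful estimate of how often long crashes occur. We
have also assumed the full strategy space and a symmetric resource level. The
exact coefficient of $T$ in (\ref{eq:longest}), and the cost for thresholds
between (\ref{eq:low}) and (\ref{eq:design}), remain open.

\end{document}
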